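# Update–query trade-offs for succinct dictionaries and fusion nodes

Claude

*Autonomous unpublished manuscript*

## Abstract

A dynamic dictionary that stores $n$ keys from $[U]$ in $\log\binom Un+R$ bits, with update time $t_u$ and query time $t_q$, is known to satisfy $R\ge n/2^{O(t_u+t_q)}$. We improve the dependence on the query time exponentially, to
$$R\ \ge\ \frac{n}{t_q^{2}\,2^{O(t_u)}},$$
for every query time up to a small constant times $\log U/\log(n\log U)$. We also prove a trade-off with no restriction on $t_q$ that contains the earlier bounds.

Consequently, a succinct fusion node needs $\Omega(\log^*n+\log(n/R))$ time per *update*, even if its queries may take time $(n/R)^{\alpha}$ for a constant $\alpha>0$. A polynomial limit on the query time is necessary. In a range of fusion-node parameters, we construct a dictionary with query time $(n/R)^{2+o(1)}$ and update time $O(\log\log(n/R))$.

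## 1. Introduction

### Model

A dictionary maintains $S\subseteq[U]$, with $|S|\le n$, under insertion of an absent key, deletion of a present key, and membership queries. Logarithms are binary and $w=\lceil\log U\rceil$.

We use the cell-probe model of D'Ambrosio [1]. Memory is a fixed list of cells, each between $1$ and $w$ bits wide, with total width
$$B\le\log\binom Un+R.$$
We take $R\ge1$ and write $\rho=n/R$. The structure has free access to random bits and is always correct. The time bounds $t_u,t_q\ge1$ mean the following.

- Any fixed sequence of $k$ updates, starting from the empty set, makes at most $kt_u$ probes in expectation.
- After any fixed sequence of updates, any fixed query makes at most $t_q$ probes in expectation.

Predecessor and rank queries answer membership. Our lower bounds therefore apply to fusion nodes, which support such queries on $n=w^{O(1)}$ keys.

### Previous results

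Write $t=\max(t_u,t_q)$.

- Li, Liang, Yu and Zhou [2] treated $U=n^{1+\Theta(1)}$. They proved $t=\Omega(\log\rho)$ for $R<n$, and $t=\Omega(k)$ for $R=O(n\log^{(k)}n)$ with $k\le\log^*n$.
- D'Ambrosio [1] extended the first bound to all sufficiently large $U\ge n^8$. This rules out constant-time fusion nodes with $R=o(n)$.
- Domingues [3] extended the second bound to all $U\ge n^2$, and matched it for fusion nodes.

For polynomial universes and $n/\operatorname{polylog}n\le R\le n$, the combined bound $\Omega(\log^*n+\log\rho)$ is attained [4].

These theorems say nothing about the update time once $t_q$ exceeds a constant multiple of $\log^*n+\log\rho$. The paper [2] also has an update-only bound, but it requires long values attached to the keys and does not apply to sets. D'Ambrosio asks whether that bound extends to large universes.

### New results

Fix $\varepsilon>0$. Constants in our lower bounds may depend on $\varepsilon$.

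**Theorem 1.** If $U\ge n^{1+\varepsilon}$, every dictionary satisfies

(a) $\;t_u\log(2+t_q/t_u)=\Omega(\log\rho)$;

(b) $\;t_u=\Omega\big(\log^*n-\log^*(t_q+R/n)\big)$.

The case $t_u=t_q$ recovers all the bounds on $t$ listed above, up to constant factors. Our main result turns the multiplicative loss in (a) into an additive one.

**Theorem 2 (main).** There is $c=c(\varepsilon)>0$ such that, if $U\ge n^{1+\varepsilon}$, $R\le n$ and $t_q\le cw/\log(2\rho w)$, then
$$t_u=\Omega\!\left(\log\frac{n}{R\,t_q^{2}}\right).$$

For example, a fusion node with constant update time needs query time $\Omega(\min\{\sqrt\rho,\ w/\log w\})$. The previous bound was $\Omega(\log\rho)$.

**Corollary 3.** Fix $a>0$ and $0<\alpha<\min\{1/2,1/a\}$. If $R\le n\le w^a$ and $t_q=O(\rho^\alpha)$, then $t_u=\Omega(\log^*n+\log\rho)$.

*Proof.* Here $t_q\log(2\rho w)=O(w^{a\alpha}\log w)=o(w)$, so Theorem 2 gives $t_u=\Omega(\log\rho)$. Combine this with Theorem 1(b). ∎

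The restriction on the query time cannot be dropped.

**Theorem 4.** Let $U=2^w$ with $w\ge n\log n$, and fix $0<\sigma\le1$. There is an always-correct dictionary with
$$R=O(n^{1-\sigma/2}\log^2n),\qquad t_q=O(n^\sigma),\qquad t_u=O(\log\log n).$$

Thus the update-only bound $\Omega(\log\rho)$ is false for sets. At the parameters of Theorem 4, the optimal update time is $\Theta(\log\rho)$ when $t_q\le\rho^{1/2-\Omega(1)}$, and it falls to $O(\log\log\rho)$ at $t_q=\rho^{2+o(1)}$.

### Ideas

The hard distribution, the hybrid memory state and the use of a separator come from [2]. Charging probes to time scales is the information-transfer method of Pătraşcu and Demaine [5].

The lower bounds have two new ingredients. First, we replace the nested communication games of [2] by resampling several executions with the same initial and final memory (Section 3). Second, we show that slow queries can be compressed. A random batch of about $Rt_q^2$ keys is almost determined by $O(t_u)$ cells per key (Section 5).

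## 2. Preliminaries

In Sections 2–5, $U\ge n^{1+\varepsilon}$. Since $t_u\ge1$, additive constants in lower bounds can be absorbed. We may also assume that $n$ is large and $R\le nw$. Then
$$B\le2nw,\qquad U\ge4n,\qquad \log\frac{U-n}{n}\ge\gamma w,\quad\text{where }\gamma=\frac{\varepsilon}{2+2\varepsilon}.$$
Constants in $O(\cdot)$ in these sections are absolute. We write $(x)_m=x(x-1)\cdots(x-m+1)$. A bold letter denotes a sequence of keys, and the plain letter denotes its underlying set.

All entropies and conditional distributions are implicitly conditioned on the structure's random bits. Expectations average over those bits. Operations may depend on the current time, which our decoders always know.

### The hard sequence

Let $x_1,\dots,x_{2n}$ be a uniformly random sequence of distinct keys. Insert $x_1,\dots,x_n$ in sorted order. Then perform $n$ *steps*, where step $i$ deletes $x_i$ and inserts $x_{n+i}$. Let $S_i$ and $M_i$ be the set and the memory at time $i$, that is, after step $i$.

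Let $N$ be the largest power of two that is at most $n/2$. The whole sequence makes at most $3nt_u\le12Nt_u$ probes in expectation.

The set $S_i$ is uniform and is determined by $M_i$. Hence
$$H(M_i\mid S_i)\le R.\tag{1}$$

The sequence contains no queries. We only simulate queries, and we discard any writes they make. Let $Q_M(D)$ be the set of cells probed by the queries for the keys in $D$, each run on memory $M$.

The partial memory $M|_T$ consists of the addresses and contents of the cells in $T$. It *certifies* $x$ if the query for $x$ stays within $T$ and answers yes. A restriction of $M_i$ certifies only keys of $S_i$, so it certifies at most $n$ keys.

### Standard tools

**(F1) Change of measure.** For distributions $p,p_0$ and a real function $f$,
$$\mathbb E_pf\le \mathrm{KL}(p\|p_0)+\log\mathbb E_{p_0}2^f.$$
We use this when $p_0$ produces a uniform $m$-subset $A$ of an $r$-set. In that case $\Pr[G\subseteq A]\le(m/r)^{|G|}$ for every fixed $G$.

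**(F2) Subsets.** For random sets $X\subseteq Y$ and $0<p\le1/2$,
$$H(X\mid Y)\le\mathbb E|X|\log(1/p)+2p\,\mathbb E|Y|.$$
This follows by bounding the entropy by the cross-entropy against a $p$-random subset of $Y$.

**(F3) Separators.** Let $X,Y$ be disjoint random sets of cells, and let $0<p\le1/2$. Take a public, independent, infinite list of independent $p$-random sets of cells. The index of the first set that contains $X$ and avoids $Y$ has entropy
$$O\big(1+\mathbb E|X|\log(1/p)+p\,\mathbb E|Y|\big).$$
Indeed, given $X$ and $Y$, the index is geometric with success probability $p^{|X|}(1-p)^{|Y|}$. The integer $j$ has a prefix codeword of length at most $2\log j+1$.

**(F4) Marton's inequality [6].** If $p_0$ is a product distribution on sequences of length $b$, then $p$ and $p_0$ have a coupling with expected Hamming distance at most $\sqrt{b\,\mathrm{KL}(p\|p_0)/2}$.

## 3. From witnesses to update lower bounds

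We first isolate the property of queries that the lower bound needs.

**Definition.** Fix an offset $0\le\tau_0\le N$ and a power of two $b\le N$. Cut the steps $\tau_0+1,\dots,\tau_0+N$ into *blocks* of $b$ steps. A *witness scheme* assigns to each block $j$ a random set $W_j$ of cells, jointly distributed with the hard sequence, and a number $h_j\ge0$.

Let $M$ be the memory at the start of block $j$, and let $\mathbf D$ be its deletion sequence. We require
$$H(\mathbf D\mid M|_T)\le b\log n+h_j\tag{2}$$
for every jointly distributed random set $T\supseteq W_j$. The scheme has *size* $q$ and *overhead* $\eta$ if
$$\sum_j\mathbb E|W_j|\le qN,\qquad\sum_jh_j\le\eta Nw.$$

The *query scheme* has $\tau_0=0$, $b=1$ and $W_j=Q_{M_{j-1}}(\{x_j\})$. It has size $t_q$. It has overhead $0$, because $x_j$ is among at most $n$ certified keys.

### The exchange lemma

Fix a witness scheme and an integer $k\ge2$. Fix powers of two $m,\lambda$ with
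$$b\le m,\qquad \lambda m\le N,\qquad k^2\le\lambda\le U/n.$$
Group the blocks into *segments* of $m$ steps, and group the segments into *windows* of $\lambda$ segments.

For a segment starting at time $\tau$, we use the following notation.

- $K=S_\tau$ and $s=M_\tau$, and $e$ is the memory at the end of the window.
- $\mathbf D$ and $\mathbf A$ are the segment's deletions and insertions.
- $P$ is the set of cells it probes, and $F$ is the set probed by later segments of the window.
- $W$ is the union of its blocks' witnesses, and $h$ is the sum of their $h_j$.
- $\mathcal A$ is the set of keys inserted from time $\tau$ to the end of the window, and $r=|\mathcal A|$.
- $C=(x_1,\dots,x_{n+\tau},\mathcal A)$ and $\kappa=I(\mathbf A;e\mid C)$.

The variable $C$ determines $s$, all deletions, and the set at the end of the window. The next segment's $C$ is equivalent to $(C,\mathbf A)$. The chain rule and (1) therefore give
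$$\sum_{\text{segments of a window}}\kappa\le R.\tag{3}$$

Finally, define
$$\beta=2\,\mathbb E|P\cap F|+\frac1k\,\mathbb E|(W\setminus P)\cap F|.$$

**Lemma 5.** Every segment in the first half of its window satisfies
$$\gamma w\left(m-\frac{2\kappa+6m}{\log\lambda}\right)\le3w\beta+h+R+(k+1)\kappa+O\!\left(m+\mathbb E|P|\log k+\frac{\mathbb E|W|}{k}\right).$$

*Proof.* Given $(C,e)$, draw $k+1$ conditionally independent copies of the experiment, including the witnesses. Call them runs $0,\dots,k$, and mark their variables by superscripts.

Each run has the original distribution. All runs start at $s$, make the same deletions, and finish the window at $e$. Let $\mu^j$ be the memory of run $j$ at the end of the segment. Put
$$T=W^1\cup P^1\cup\dots\cup P^k.$$

**Few cells of run 0 are hard to predict.** Let $\Delta=\{c\in T:\mu^0_c\ne s_c\}$, which is a subset of $P^0$. Call $c\in\Delta$ *good* if $\mu^0_c=\mu^j_c$ for some $j\ge1$, and *bad* otherwise. We claim that the expected number of bad cells is at most $\beta$.

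Bad cells in $F^0$ contribute at most $\mathbb E|P\cap F|$. If a bad cell $c$ is not in $F^0$, then $e_c=\mu^0_c\ne\mu^j_c$ for all $j\ge1$. Hence $c\in F^1\cap\dots\cap F^k$.

Condition on $(C,e)$ and let $p=\Pr[c\notin F]$. For each $j\ge1$, independence gives
$$\Pr\big[c\notin F^0,\ c\in F^1\cap\dots\cap F^k,\ c\in P^j\big]
=p(1-p)^{k-1}\Pr[c\in P\cap F]\le\tfrac1k\Pr[c\in P\cap F].$$
The same computation applies to $W^1\setminus P^1$. These $k+1$ sets cover $T$, so summing proves the claim.

**Most insertions of run 0 occur in no other run's segment.** Let $\mathbf z=(z_1,\dots,z_r)$ be an independent uniform ordering of $\mathcal A$. Let $\pi^j$ list the positions of $\mathbf A^j$ in $\mathbf z$, and put $\Pi=(\pi^0,\dots,\pi^k)$. Let $J$ be the set of positions that occur in $\pi^0$ and in no other $\pi^j$. Put $\nu=\mathbb E|J|$.

Given $C$, the sequence $\mathbf A$ is uniform among $(r)_m$ choices. Given $(C,e)$, its expected divergence from uniform is $\kappa$.

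Let $y=\lambda/k$, and recall that $r\ge\lambda m/2$. For a uniform $m$-subset $A$ of $\mathcal A$ and a fixed set $G$ with $|G|\le km$,
$$\mathbb E\,y^{|A\cap G|}\le(1+ym/r)^{km}\le2^{3m}.$$
Apply (F1) to run $0$ with $G=A^1\cup\dots\cup A^k$. This gives $(m-\nu)\log y\le\kappa+3m$. Since $y\ge\sqrt\lambda$,
$$\nu\ge m-\frac{2\kappa+6m}{\log\lambda}.\tag{4}$$

**Encoding.** The triple $\Phi=(K,\mathbf D,\mathbf z)$ is uniform on its range and is determined by $(C,\mathbf z)$. Also,
$$H(\Pi)\le(k+1)\log(r)_m,\qquad H(\Pi\mid C,e,\mathbf z)=(k+1)\big(\log(r)_m-\kappa\big).$$
Hence $I(\Phi;\Pi)\le(k+1)\kappa$, and
$$H(\Phi\mid\Pi)\ge\log(U)_r+\log\binom{U-r}{n}+\log(n)_m-(k+1)\kappa.\tag{5}$$

We now describe $\Phi$ to a decoder that knows $\Pi$. Each cost below bounds the entropy of a message, given what the decoder already knows.

1. Send $z_i$ for all $i\notin J$. This costs at most $\log(U)_r-\nu\log(U-n)$. The decoder now knows $\mathbf A^1,\dots,\mathbf A^k$.

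2. Send the hybrid memory that equals $s$ on $T$ and $\mu^0$ elsewhere. This costs at most $B$.

3. Using (F3) with $p=1/k$, send a set $X$ that contains $P^0\setminus T$ and avoids $T$. This costs $O(1+\mathbb E|P|\log k+\mathbb E|W|/k)$. The hybrid equals $s$ outside $X$, so the decoder knows $s$ on $\overline X\supseteq T$.

4. Send $\mathbf D$ block by block. The decoder simulates run $1$ through the blocks already sent, which it can do because $P^1\subseteq\overline X$. It thus knows that run's current memory on $\overline X$, a set containing the next witness. By (2), the total cost is at most $m\log n+h$.

5. The decoder simulates the segment in runs $1,\dots,k$ and learns every $\mu^j|_{P^j}$. For each good cell $c$, mark one pair $(j,c)$ with $\mu^j_c=\mu^0_c$; necessarily $c\in P^j$. At most $|P^0|$ of the $\sum_{j\ge1}|P^j|$ pairs are marked. By (F2) with $p=1/k$, sending the marks costs $O(\mathbb E|P|\log k)$.

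6. Send the address of each bad cell and its content in $\mu^0$. This costs at most $3w\beta+1$. The decoder corrects the hybrid and obtains $\mu^0$, hence the set $(K\setminus D)\cup A^0$.

7. Identify each $z_i$ with $i\in J$ within that set. This costs at most $\nu\log n$. The decoder now knows $\mathbf z$, then $A^0$, and finally $K$.

Compare the total cost with (5). We have $m\log n-\log(n)_m\le m$. Since $\lambda\le U/n$, we also have
$$\log\binom Un-\log\binom{U-r}{n}\le n\log\Big(1+\frac r{U-2n}\Big)=O(m).$$
The comparison shows that $\nu\log\frac{U-n}{n}$ is at most the right side of the lemma. Now use $\log\frac{U-n}n\ge\gamma w$ and (4). ∎

### Summing over scales

**Proposition 6.** There is $\eta=\eta(\varepsilon)\in(0,1)$ with the following property. Let $k\ge2$ be an integer with $t_u\log k\le\eta w$. Suppose there is a witness scheme with block length $b$, size $q\le kt_u$ and overhead $\eta$.

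Let $b\le m_0<\dots<m_\ell\le N$ be powers of two, and put $\lambda_i=m_i/m_{i-1}$. If
$$R\le\eta m_0w,\qquad R\le\eta m_i\log\lambda_i,\qquad\max(k^2,2^{12})\le\lambda_i\le U/n$$
for all $1\le i\le\ell$, then $t_u=\Omega(\ell)$.

*Proof.* At level $i$, apply Lemma 5 with $m=m_{i-1}$ and $\lambda=\lambda_i$. Sum over the $N/(2m)$ segments that lie in the first halves of their windows.

By (3), $\sum\kappa\le RN/(\lambda m)$. The left sides therefore sum to at least $(\gamma/4-2\eta)Nw$. The right sides sum to at most
$$3w\sum\beta+\eta Nw+O(RN/m)+O(Nt_u\log k)=3w\sum\beta+O(\eta Nw).$$
For small enough $\eta$, every level has $\sum\beta\ge\gamma N/13$.

We now bound the sum over all levels. Charge $c\in P\cap F$ to the last probe of $c$ in the segment. The next probe of $c$ lies in the same window but in a later segment. This can hold at only one level, because the windows of one level are the segments of the next. So each probe is charged at most once.

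Charge $c\in(W\setminus P)\cap F$ to a pair $(j,c)$, where $j$ is a block of the segment with $c\in W_j$. The first probe of $c$ after the start of block $j$ lies in the same window but in a later segment. So each pair is also charged at most once. Therefore
$$\ell\gamma N/13\le24Nt_u+qN/k\le25Nt_u.\qquad∎$$

From now on, $\eta$ denotes this constant.

**Corollary 7.** A witness scheme with block length $b$, size $q$ and overhead $\eta$ implies
$$t_u\log(2+q/t_u)=\Omega\!\left(\log\frac n{R+b}\right).$$

*Proof.* Let $k=\lceil2+q/t_u\rceil$, and let $\lambda$ be the least power of two that is at least $\max(k^2,2^{12})$. If $t_u\log k>\eta w$ or $\lambda>U/n$, then $t_u\log k=\Omega(\log n)$ and we are done.

Otherwise let $m_0$ be the least power of two that is at least $\max(b,R/\eta)$. The claim is trivial if $m_0>N$. If $m_0\le N$, apply Proposition 6 with $m_i=m_0\lambda^i$ and $\ell=\lfloor\log_\lambda(N/m_0)\rfloor$. Since $t_u\ge1$, we get $t_u=\Omega(\ell+1)$. Finally, $\log\lambda=O(\log k)$. ∎

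## 4. Proof of Theorem 1

Part (a) is Corollary 7 applied to the query scheme.

For (b), we may increase $R$ so that $R\ge n$. Put $y=t_q+R/n$ and $k=\lceil t_q\rceil+1$. Let $C_0$ be a large constant depending on $\eta$.

Let $z_0$ be the largest power of two that is at most $\sqrt{\log n}$. Let $z_{i+1}$ be the largest power of two that is at most $\sqrt{\log z_i}$. If $z_0<C_0y$, the claim is trivial. Otherwise let $\ell$ be the last index with $z_\ell\ge C_0y$. For large $z_i$ we have $z_{i+1}\ge\log\log z_i$, so
$$\ell\ge\tfrac12(\log^*n-\log^*y)-O_\varepsilon(1).$$

If $t_u\log k>\eta w$, then $t_u=\Omega(\log n/\log\log n)$ because $k\le z_0$, and we are done. Otherwise take $m_i=N/z_i$. Then $\lambda_i=z_{i-1}/z_i\ge\sqrt{z_{i-1}}$, so $\log\lambda_i\ge z_i^2/2$. Also $w\ge z_0^2$. For large $C_0$ it follows that
$$\eta m_0w\ge\eta Nz_0\ge R,\qquad\eta m_i\log\lambda_i\ge\eta Nz_i/2\ge R,$$
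and that $\max(k^2,2^{12})\le\lambda_i\le\sqrt{\log n}\le U/n$. Proposition 6, with the query scheme, gives $t_u=\Omega(\ell)$. ∎

**Remark.** The papers [1–3] amortize over updates and queries together, and their queries may modify memory. Our proof covers that formulation too. Prepend the query for $x$ to each deletion of $x$. The query scheme then consists of probes that are actually made, so both its size and the update time are at most a constant times the amortized time.

## 5. Compressing queries: proof of Theorem 2

If $t_u>t_q$, Theorem 1(a) already gives $t_u=\Omega(\log\rho)$. So assume $t_u\le t_q$.

Let $\delta>0$ be a small constant depending on $\eta$, and set $c=\delta^2$. Write $\Lambda=\log(2\rho w)$, so the hypothesis reads $t_q\Lambda\le\delta^2w$. Let $m,\lambda,b$ be the least powers of two with
$$m\ge R/\delta,\qquad\lambda\ge t_q/\delta,\qquad b\ge t_q\lambda m.$$
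Then $b\le8Rt_q^2/\delta^2$ and $\lambda\Lambda\le2\delta w$. We may assume $b\le\delta N$, since otherwise $\rho/t_q^2$ is bounded by a constant.

By Corollary 7, it suffices to prove the following.

**Lemma 8.** There is a witness scheme with block length $b$, size $26t_u$ and overhead $\eta$.

*Proof.* As $\tau_0$ ranges over $m,2m,\dots,b$, the intervals of $m$ steps that immediately precede the blocks partition the steps $1,\dots,N$. Choose $\tau_0$ so that its intervals make at most $12Nt_u\cdot m/b$ probes in expectation.

Fix a block starting at time $\tau$. Put $L=(\lambda-1)m$ and
$$s=M_{\tau-m},\qquad\mu=M_\tau,\qquad e=M_{\tau+L}.$$
Let $\mathbf D,\mathbf A,P$ be the deletions, insertions and probed cells between $s$ and $\mu$. Let $\mathbf D^+,\mathbf A^+,P^+$ be those between $\mu$ and $e$. By the choice of $\tau_0$, and because $L\le b$,
$$\sum_{\text{blocks}}\frac bm\,\mathbb E|P|\le12Nt_u,\qquad\sum_{\text{blocks}}\mathbb E|P^+|\le12Nt_u.\tag{6}$$

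Define the following sets of cells:
$$Q=Q_s(D),\qquad Z=P^+\cup Q_\mu(D^+)\cup Q_e(A^+),$$
$$X=P\cup Q,\qquad V=P\cup(Q\cap Z),\qquad Y=V\cup\overline X.$$
Thus $X\cap Y=V$ and $Z\subseteq Y$. The set $Z$ is a function of $(\mu,\mathbf D^+,\mathbf A^+)$.

Steps 1 and 2 show that $\mu|_V$ almost determines $A$. Step 3 shares the cost of $Z$ among many copies of $A$. Step 4 transfers the conclusion from inserted keys to deleted keys.

**Step 1: most queries for $A$ stay in $Y$.** Call $a\in A$ *exceptional* if $Q_e(\{a\})\not\subseteq Y$. We show that the expected number of exceptional keys is at most $4\delta m$.

Let $\mathcal A=A\cup A^+$ and $C=(x_1,\dots,x_{n+\tau-m},\mathcal A)$. Given $C$, the set $A$ is a uniform $m$-subset of the $\lambda m$-set $\mathcal A$. Since $C$ determines $S_{\tau+L}$, inequality (1) gives $I(A;e\mid C)\le R$.

Fix $(C,e)$. This fixes $Q$ and the sets
$$G_u=\{a\in\mathcal A:u\in Q_e(\{a\})\}\qquad(u\in Q).$$
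The query for an exceptional key probes some cell $u\in Q\setminus Z$. No query for a key of $A^+$ probes $u$, so $G_u\subseteq A$. Hence all exceptional keys lie in
$$\Gamma(A)=\bigcup\{G_u:u\in Q,\ G_u\subseteq A\}.$$

Any union $\Gamma$ of sets $G_u$ is a union of at most $|\Gamma|$ of them. Distinct unions come from distinct index sets. For a uniform $m$-subset $A_0$ of $\mathcal A$, this gives
$$\mathbb E\,2^{|\Gamma(A_0)|}\le\sum_{\text{unions }\Gamma}(2/\lambda)^{|\Gamma|}\le\sum_{Q'\subseteq Q}(2/\lambda)^{|Q'|}=(1+2/\lambda)^{|Q|}.$$
By (F1) and $\mathbb E|Q|\le t_qm$,
$$\mathbb E|\Gamma(A)|\le R+3t_qm/\lambda\le4\delta m.$$

**Step 2: $\mu|_V$ almost determines $A$.** Let the advice $\Psi$ consist of:

- the address sets $X$ and $V$;
- the positions of $D$ in the sorted list of keys certified by $s|_X$;
- the positions of $D^+$ in the sorted list of keys certified by $\mu|_Y$;
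- the positions of the non-exceptional keys of $A$ in the sorted list of keys certified by $e|_Y$;
- the exceptional keys, written explicitly.

The first four items are five subsets of fixed ground sets of size at most $2nw$. Their total expected size is $O(\mathbb E|P|+\lambda m)$. Apply (F2) with $p=1/(2\rho w)$, and use Step 1 for the last item. We get
$$H(\Psi)=O\big((\mathbb E|P|+\lambda m)\Lambda+R+\delta mw\big)=O(\delta mw+\Lambda\,\mathbb E|P|).\tag{7}$$

Let $\pi$ and $\pi^+$ be the permutations giving the orders of $\mathbf D$ and $\mathbf D^+$ relative to sorted order. Set
$$\Phi_1=(s|_X,\mathbf A,\pi),\qquad\Phi_2=(s|_{\overline X},\mathbf A^+,\pi^+).$$
Given $\Psi$, two facts hold.

(i) *$\Phi_1$ determines $(\mu|_V,A)$.* Recover $\mathbf D$ from $s|_X$, the advice and $\pi$. Then simulate the $m$ steps, whose probes lie in $P\subseteq X$.

(ii) *$(\mu|_V,\Phi_2)$ determines $A$.* Since $\mu=s$ outside $X$, we know $\mu|_Y$. Recover $\mathbf D^+$ and simulate the next $L$ steps, whose probes lie in $P^+\subseteq Y$. This gives $e|_Y$, and the advice then gives $A$.

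It follows that
$$H(A\mid\mu|_V,\Psi)=I(A;\Phi_2\mid\mu|_V,\Psi)\le I(\Phi_1;\Phi_2\mid\Psi).\tag{8}$$

The advice fixes the partition of the cells into $X$ and $\overline X$. Therefore
$$H(\Phi_1\mid\Psi)+H(\Phi_2\mid\Psi)\le B+\lambda m\log U+\log(m!\,L!).$$
Together, $\Phi_1$ and $\Phi_2$ determine the uniformly distributed tuple $(S_{\tau-m},\mathbf A,\mathbf A^+,\pi,\pi^+)$. Therefore
$$H(\Phi_1,\Phi_2\mid\Psi)\ge\log\binom Un+\lambda m\log(U-2n)+\log(m!\,L!)-H(\Psi).$$
Subtracting gives $I(\Phi_1;\Phi_2\mid\Psi)\le R+\lambda m+H(\Psi)$. With (7) and (8), we obtain
$$\theta:=H(V)+H(A\mid\mu|_V)\le3H(\Psi)+R+\lambda m=O(\delta mw+\Lambda\,\mathbb E|P|).\tag{9}$$

**Step 3: many pasts share one future.** Given $(\mu,\mathbf D^+,\mathbf A^+)$, draw $b/m$ conditionally independent copies $(\mathbf A^j,P^j,V^j)$ of $(\mathbf A,P,V)$. Let $\mathbf A^*\in S_\tau^{\,b}$ be the concatenation of the $\mathbf A^j$, and put $W=\bigcup_jV^j$.

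All copies have the same $Z$, so $W\subseteq Z\cup\bigcup_jP^j$. Since $t_qL\le b$,
$$\mathbb E|W|\le\mathbb E|P^+|+2b+\frac bm\,\mathbb E|P|.\tag{10}$$
For any random $T\supseteq W$, we can describe $\mathbf A^*$ by giving each $V^j$, then the set $A^j$, then its order. Hence
$$H(\mathbf A^*\mid\mu|_T)\le\frac bm(\theta+\log m!)\le b\log n+\frac bm\theta.\tag{11}$$

**Step 4: coupling with the real deletions.** Let $\mathbf D^*$ be the sequence of $b$ keys deleted in the block. By (1) and the symmetry of the hard sequence,
$$H(\mathbf D^*\mid\mu)\ge\log(n)_b-R,$$
$$H(\mathbf A^*\mid\mu)\ge\frac bmH(\mathbf A\mid\mu,\mathbf D^+,\mathbf A^+)\ge\frac bm\big(\log(n-L)_m-R\big).$$
Since $L+m\le b\le\delta n$ and $R\le\delta m$, both quantities are at least $b\log n-3\delta b$.

So, given $\mu$, each sequence has expected divergence at most $3\delta b$ from the uniform product distribution on $S_\tau^{\,b}$. Apply (F4) to each, glue the two couplings, and use Jensen's inequality. This couples $\mathbf D^*$ and $\mathbf A^*$, conditionally on $\mu$, with expected Hamming distance at most $3\sqrt\delta\,b$. Under this coupling,
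$$H(\mathbf D^*\mid\mathbf A^*)\le b+3\sqrt\delta\,bw.\tag{12}$$

We now define the block's witness. Given the real $(\mu,\mathbf D^*)$, draw $\mathbf A^*$ from the coupling. Then draw $(V^j)_j$ from its conditional law given $(\mu,\mathbf A^*)$ in Step 3, and output $W=\bigcup_jV^j$.

The tuple $(\mu,\mathbf A^*,(V^j)_j)$ has the same law as in Step 3, so (10) and (11) remain valid. By (11) and (12), condition (2) holds with
$$h=\frac bm\theta+b+3\sqrt\delta\,bw.$$

Sum over the blocks. By (6) and (10), the size is at most $26t_u$. By (6), (9) and $t_u\Lambda\le\delta^2w$,
$$\sum h=O(\sqrt\delta\,Nw+Nt_u\Lambda)=O(\sqrt\delta\,Nw).$$
This is at most $\eta Nw$ for small enough $\delta$. ∎

This completes the proof of Theorem 2.

## 6. Fast updates with slow queries: proof of Theorem 4

As in invertible Bloom lookup tables [7], we keep a sparse linear sketch, so an update only adds or subtracts a known key. Such sketches can achieve constant update time within a factor $1+\epsilon$ of optimal space [8]. Here the redundancy must be less than one word, so we remove every linear dependency from the sketch.

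We use one published result.

**Matching lemma** (Li, Liang, Yu and Zhou [4, §3.1]). There is a randomized rule that maps each set of at most $n$ names injectively into $n$ slots. The map depends only on the set and the random bits. Any fixed insertion or deletion of a name relocates $O(\log n)$ names in expectation.

### Labels and the matrix

Assume that $n$ is large. Apply a random permutation to $[U]$. Split each permuted key into a *label* of $\ell=\lceil10\log n\rceil$ bits and a *value* in the field $\mathbb F$ of size $2^{w-\ell}$. The labels of any fixed $S$ are distinct with probability $1-O(n^{-8})$.

Add $n$ dummy labels with value zero. If the labels of $S$ are distinct, let $T$ consist of them and the first $n-|S|$ dummies. Let $v\in\mathbb F^T$ be the vector of values. An update replaces one label of $T$ by another, and it knows both values.

Put
$$g=\lceil n^{1-\sigma}\rceil,\qquad b=\lfloor n/g\rfloor,\qquad\Delta=\sqrt b\log n,\qquad k=\lceil10\log\log n\rceil.$$
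Our matrix has $g$ groups of $m$ rows, with $m$ chosen below, and one column per label. Each column independently picks a uniform group and then $k$ independent uniform rows in that group. Its entries in the picked rows are independent uniform field elements, and its other entries are zero. Let $A_T$ be the submatrix with columns $T$.

A *circuit* is a minimal linearly dependent set. Call $T$ *regular* if:

- every group has at most $2b$ of its labels;
- $|T|-\operatorname{rank}A_T\le6g\Delta$;
- every row circuit of $A_T$ has at most $\log n$ rows.

**Lemma 9.** There is $m\in[0.9b,1.1b]$ such that every fixed set $T$ of $n-1$ or $n$ labels is regular with probability $1-n^{-\omega(1)}$. Moreover, adding a fixed new label to $T$ raises the rank with probability $O(1/\log n)$.

*Proof.* Consider the bipartite graph of picks in one group, with $m\in[0.9b,1.1b]$ rows and $j$ columns. By Chernoff's bound we may assume $|j-b|\le\Delta$, so $0.9m\le j\le2m$.

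*Expansion.* The probability that, for some $1\le y\le0.95m$, some $y+1$ columns have all their neighbors among $y$ rows is at most
$$\sum_y\binom my\binom j{y+1}\Big(\frac ym\Big)^{k(y+1)}\le\sum_y\Big(15\big(y/m\big)^{k-2}\Big)^{y+1}=n^{-\omega(1)}.\tag{13}$$
For the last estimate, the base is $n^{-\omega(1)}$ when $y\le\sqrt m$, and it is at most $1/2$ otherwise.

*Choice of $m$.* The *deficiency* of a group is its number of columns minus the size of a maximum matching. Let $f(m)$ be the expected deficiency with $b$ columns.

At $m=\lceil0.9b\rceil$ we have $f(m)\ge b-m>4\Delta$. At $m=\lfloor1.1b\rfloor$, Hall's theorem and (13) give $f(m)=o(1)$. We can pass from $m$ to $m+1$ rows by redirecting each pick to the new row with probability $1/(m+1)$. This shows $|f(m+1)-f(m)|\le2k$. So we can choose $m$ with $3\Delta\le f(m)\le4\Delta$.

Adding, removing or changing one column changes the deficiency by at most one. By the bounded-differences inequality, every group has deficiency in $[\Delta,6\Delta]$ with probability $1-n^{-\omega(1)}$.

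*Ranks equal matching sizes.* The matrix $A_T$ has $2^{O(n)}$ square submatrices, and $|\mathbb F|\ge2^{n\log n-\ell}$. By the Schwartz–Zippel lemma, with probability $1-n^{-\omega(1)}$, every square submatrix whose graph has a perfect matching is nonsingular.

This gives the rank condition. It also implies, by Hall's theorem and minimality, that a circuit of $y$ rows or of $y$ columns has exactly $y-1$ neighbors and forms a connected graph with them.

*There are no large row circuits.* Each group has positive deficiency, so it has a column circuit $X$. By (13), $X$ has more than $0.95m$ neighbors.

None of these neighbors lies in a row circuit. To see this, suppose row $i$ lies in a row circuit and is adjacent to $x\in X$. Then the $i$-th unit vector is outside the column space, and the $x$-th unit vector is outside the row space. Changing the entry $(i,x)$ would therefore raise the rank above the maximum matching size, which is impossible.

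Each row circuit lies within one group, so it has at most $m/20$ rows.

*Small row circuits are rare.* Fix a row and $2\le y\le m/20$. Count spanning trees on $y$ rows, including the fixed one, and $y-1$ columns, and require all other columns to avoid these rows. The probability that such a configuration exists is at most
$$\binom m{y-1}\binom j{y-1}\,y^{y-2}(y-1)^{y-1}\Big(\frac km\Big)^{2y-2}\Big(1-\frac ym\Big)^{k(j-y)}\le\zeta^y,$$
where $\zeta=15k^2\exp(-k/2)\le\log^{-2}n$. The bound $\zeta^y$ also holds for $y=1$, which is the case of an empty row. Summing over all rows and all $y>\log n$ completes the proof of regularity.

Finally, a new column raises the rank only if it picks a row that lies in a row circuit of $A_T$. This has probability $O(k\zeta)+n^{-\omega(1)}=O(1/\log n)$. ∎

### The data structure

Suppose the labels are distinct and $T$ is regular. Let $I$ be the lexicographically first row basis of $A_T$, and let $J\subseteq T$ be any column basis. We store two kinds of *items*:

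- the field element $(A_Tv)_i$ for each $i\in I$, named by its row;
- the value $v_x$ for each $x\in T\setminus J$, named by its position in a list of these *explicit* labels.

There are exactly $n$ items, and their set of names depends only on $T$. The matching lemma, with independent random bits, places them in $n$ cells of $w-\ell$ bits.

A header stores a mode bit, the set of real labels and the list of explicit labels. It has $O(n\log n)$ bits, so it occupies $O(1)$ cells. Since $\binom{2^\ell}n2^{n(w-\ell)}\le\binom Un$, the redundancy is
$$O(g\Delta\log n)=O(n^{1-\sigma/2}\log^2n).$$

If labels collide or $T$ is not regular, we set the mode bit and store the index of $S$ among all sets of at most $n$ keys. This needs $\log\binom Un+O(1)$ bits, and we pad the header if necessary.

An operation that starts or ends in this mode processes the whole memory with $O(n)$ probes. So does an update whose intermediate set of $n-1$ labels is not regular. These cases can be recognized from the header and the operation. They contribute $o(1)$ expected probes.

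**Queries.** If the query's label is absent, answer no. Otherwise read the at most $2b$ items of its group. Since $I$ and $J$ are bases and the matrix is block diagonal, these items determine every value in the group. Compare the relevant value with the query's. Thus $t_q=O(n^\sigma)$.

**Updates.** A row is outside $I$ exactly when it is the last nonzero coordinate of some left null vector. So adding or removing a column leaves $I$ unchanged if the rank is unchanged. Otherwise it adds or removes exactly one row of $I$.

To remove a label $d$, subtract its contribution from at most $k$ stored rows. Then there are three cases.

- If $d$ is explicit, remove it from the list.
- If $d\in J$ and the rank is unchanged, some explicit label can replace $d$ in $J$. Remove that label from the list.
- If the rank drops, remove $d$ from $J$ and discard the row that leaves $I$.

A gap in the list is filled by its last entry.

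To add a label $a$ when the rank is unchanged, append it to the explicit list. If the rank rises, put $a$ in $J$. One row then enters $I$, and we compute its current value from the fewer than $\log n$ stored rows in its fundamental circuit. In both cases, add the contribution of $a$ to at most $k$ stored rows.

All these decisions depend only on the header and the operation. If neither half of the update changes the rank, the set of names is the same before and after, and the update makes $O(k)$ probes.

By Lemma 9, applied to the intermediate label set, the rank changes with probability $O(1/\log n)$. In that case $O(1)$ names change, and the extra cost is $O(\log n)$ in expectation. Hence $t_u=O(k)=O(\log\log n)$. ∎

**Remark.** If we omit the sketch and store each value as an item named by its label, we obtain the "minimap" of [4]. For $w\ge n\log n$ it has $R=O(1)$, $t_q=O(1)$ and $t_u=O(\log n)$. So Corollary 3 is tight for dictionaries in this range whenever $\rho=n^{\Omega(1)}$.

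## 7. Open problems

At the parameters of Theorem 4, the query time at which the bound $t_u=\Omega(\log\rho)$ fails lies between $\rho^{1/2-o(1)}$ and $\rho^{2+o(1)}$. We do not know the exact exponent. We also do not know whether the update time $O(\log\log\rho)$ is optimal when queries are unrestricted, or whether the condition $t_q\le cw/\log(2\rho w)$ can be removed from Theorem 2.
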